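# Small-time behavior of exchangeable coalescents

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a finite measure $\Xi$ on the infinite simplex, the $\Xi$-coalescent is a coalescent process in which several groups of clusters may merge at the same instant. It is said to have a speed if its number of blocks is asymptotic to a deterministic function at small times. Among coalescents that come down from infinity, speeds are known to exist for beta coalescents, for all $\Lambda$-coalescents, and for the $\Xi$-coalescents that satisfy a regularity condition of Limic. Here we treat every $\Xi$. We give explicit necessary and sufficient conditions for the existence of a speed, both almost surely and in probability. We show that a speed, when it exists, is always the one predicted by the mean rate at which blocks are lost, which answers a question of Limic. We also show that every $\Xi$-coalescent has a random speed that depends only on its driving Poisson process.

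## 1. Introduction

Coalescent processes describe particles that merge into larger and larger clusters. Their best known use is in population genetics, where the clusters are the ancestral lines of a sample. In Kingman's coalescent [10], two clusters merge at a time. In the $\Lambda$-coalescents of Pitman [16] and Sagitov [17], many clusters can merge into one. In the $\Xi$-coalescents of Möhle and Sagitov [14] and Schweinsberg [18], several such mergers can occur at once.

We recall the construction from [18]. Let $\Delta$ be the set of sequences $x_1\ge x_2\ge\dots\ge0$ with $|x|=\sum_i x_i\le1$, and write $\|x\|^2=\sum_i x_i^2$. Let $\Xi$ be a nonzero finite measure on $\Delta$. Put $a=\Xi(\{0\})$ and $\nu(dx)=\|x\|^{-2}\Xi(dx)$ on $\Delta\setminus\{0\}$, and let $\pi$ be a Poisson point process with intensity $dt\times\nu(dx)$. Start from the partition of $\mathbb N$ into singletons. At each point $(t,x_t)$ of $\pi$, with $x=x_t$, every block independently receives color $i$ with probability $x_i$ and no color with probability $1-|x|$, and blocks of the same color merge. In addition, each pair of blocks merges at rate $a$. The $\Lambda$-coalescents are the case in which $x_2=0$ almost everywhere.

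Let $N(t)$ be the number of blocks at time $t$. The coalescent *comes down from infinity* if $N(t)<\infty$ a.s. for all $t>0$. A deterministic function $w:(0,\infty)\to(0,\infty)$ is an *almost sure speed* if $N(t)/w(t)\to1$ a.s. as $t\downarrow0$. A *speed in probability* is defined in the same way.

Berestycki, Berestycki and Schweinsberg [3, Theorem 1.1] proved that if $\Lambda$ has a density asymptotic to $Ax^{1-\alpha}$ at zero, where $1<\alpha<2$, then
$$\lim_{t\downarrow0}t^{1/(\alpha-1)}N(t)=\Big(\frac{\alpha}{A\Gamma(2-\alpha)}\Big)^{1/(\alpha-1)}\quad\text{a.s.}\tag{1}$$
Bertoin and Le Gall [5] obtained convergence in probability under regular variation. To describe later work, define for $q>0$
$$f_x(q)=q(1-|x|)+\sum_i(1-e^{-qx_i}),\qquad y_x(q)=1-\frac{f_x(q)}q.\tag{2}$$
Roughly, an event of type $x$ turns $q$ blocks into $f_x(q)$ blocks, so $y_x(q)$ is the fraction lost. Let
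$$h(q)=\frac{aq}2+\int_\Delta y_x(q)\,\nu(dx),\qquad\psi(q)=qh(q),\qquad F(q)=\int_q^\infty\frac{dr}{\psi(r)}.\tag{3}$$
The function $F$ is either finite everywhere or infinite everywhere. When it is finite, its inverse $v$ solves $v'=-\psi(v)$ with $v(0+)=\infty$.

Berestycki, Berestycki and Limic [2] showed that $v$ is an almost sure speed for every $\Lambda$-coalescent that comes down from infinity. Fluctuations around $v$ were studied in [12, 13]. Limic [11] extended the result of [2] to $\Xi$-coalescents that satisfy the regularity condition
$$\int_\Delta|x|^2\,\nu(dx)<\infty.\tag{4}$$
Without (4), a coalescent can come down from infinity even though $F$ is infinite [18, Section 5.5]. Limic asked whether there can be a speed in that case, or a speed faster than a finite $v$. González Casanova, Miró Pina, Schertzer and Siri-Jégousse [7] found a family whose descent remains random in the limit. They asked for conditions that separate deterministic from random descent.

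The goal of this paper is to answer these questions. Apart from the example in Section 1.4, no assumption is made on $\Xi$.

### 1.1. Number of blocks

Suppose $F$ is finite. Then $h$ increases from $0$ to $\infty$, and we define $q_k$ by $h(q_k)=2^k$ for $k\ge0$. Let $m_k$ be the measure on $(0,1)$ given by
$$m_k(B)=\int_{q_k}^{q_{k+1}}\nu\{x:y_x(q)\in B\}\,\frac{dq}{\psi(q)}.$$
Thus $m_k$ is the intensity of the fractions of blocks lost while $v$ descends from $q_{k+1}$ to $q_k$. For $\varepsilon>0$, let $\theta_k(\varepsilon)$ be the unique solution $\theta$ of
$$\int z\,(e^{\theta z}-1)\,m_k(dy)=1,\qquad\text{where }z=\min\{1,y/\varepsilon\}.\tag{5}$$
If $\nu=0$, put $\theta_k(\varepsilon)=\infty$. Note that $\theta_k(\varepsilon)$ is nondecreasing in $\varepsilon$.

**Theorem 1.1.** *The $\Xi$-coalescent has an almost sure speed if and only if $F$ is finite and*
$$\sum_{k=0}^\infty e^{-\theta_k(\varepsilon)}<\infty\quad\text{for all }\varepsilon>0.\tag{6}$$
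*In this case, $N(t)/v(t)\to1$ a.s. as $t\downarrow0$.*

To recover the earlier results, note that $e^{\theta z}-1\le z(e^\theta-1)$, so (5) gives $e^{-\theta_k(\varepsilon)}\le\varepsilon^{-2}\int y^2m_k(dy)$. Therefore (6) holds whenever
$$\int_1^\infty\int_\Delta y_x(q)^2\,\nu(dx)\,\frac{dq}{\psi(q)}<\infty.\tag{7}$$
Since $y_x(q)\le|x|$, condition (7) follows from (4) when $F$ is finite, and (4) holds for every $\Lambda$-coalescent. The form of (6) is modeled on Nagaev's criterion [15] for the strong law of large numbers.

### 1.2. Convergence in probability

When $F$ is finite, let $D_x(r)=F(f_x(r))-F(r)$. This is the time that $v$ needs to descend from $r$ to $f_x(r)$. Define
$$\kappa(q)=\int_q^\infty\int_\Delta\min\{1,h(q)D_x(r)\}^2\,\nu(dx)\,\frac{dr}{\psi(r)}.\tag{8}$$

**Theorem 1.2.** *The $\Xi$-coalescent has a speed in probability if and only if $F$ is finite and $\kappa(q)\to0$ as $q\to\infty$. In this case, $N(t)/v(t)\to1$ in probability as $t\downarrow0$.*

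In particular, there is never a speed when $F$ is infinite, and every speed is asymptotic to $v$. This answers Limic's question in the negative. Theorem 1.2 also gives the dichotomy asked for in [7].

### 1.3. A random speed

Our third result applies whether or not there is a deterministic speed. Start from a number $q>0$. At each point $(t,x)$ of $\pi$, apply the map $f_x$ to the current value, and otherwise follow the equation $u'=-au^2/2$. Let $Q(t)\in(0,\infty]$ be the limit, as $q\to\infty$, of the value at time $t$. The precise definition is in Section 2. The process $Q$ depends only on $\pi$, and not on the colors or the pairwise mergers.

**Theorem 1.3.** *There is an absolute constant $C$ such that for all $t>0$ and $\varepsilon\in(0,1]$,*
$$P\Big(\sup_{0<s\le t}\Big|\log\frac{N(s)}{Q(s)}\Big|>\varepsilon\Big)\le\frac{C\,\Xi(\Delta)\,t}{\varepsilon^2},\tag{9}$$
*where $\infty/\infty=1$. Consequently $N(t)/Q(t)\to1$ a.s. as $t\downarrow0$, and the coalescent comes down from infinity if and only if $Q(t)<\infty$ a.s. for all $t>0$. Moreover, $tN(t)\to2/a\in(0,\infty]$ a.s.*

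For Kingman's coalescent, $Q(t)=2/t$ and the relative fluctuations of $N(t)$ have order $\sqrt t$ (see [13]), so the scale in (9) cannot be improved in general. The last assertion shows that Kingman's coalescent is the fastest $\Xi$-coalescent with $\Xi(\Delta)=1$, a point also left open in [11] (see [2] for $\Lambda$-coalescents). We do not obtain an integral test for coming down from infinity itself. For that separate problem, see [8, 18].

### 1.4. Beta coalescents with simultaneous mergers

Let $\Lambda$ be the Beta$(2-\alpha,\alpha)$ distribution, where $1<\alpha<2$. Let $\beta:(0,1]\to(0,1]$ be nondecreasing with $\beta(r)\ge r$. Let $\Xi$ be the image of $\Lambda$ under the map $r\mapsto(r,\dots,r,0,0,\dots)$, in which $r$ is repeated $\lfloor\beta(r)/r\rfloor$ times. Mergers of size $r$ then come in bundles of total size about $\beta(r)$. The choice $\beta(r)=r$ gives the beta coalescent.

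**Proposition 1.4.** *For every such $\beta$, the $\Xi$-coalescent comes down from infinity, and $v(t)\sim(\alpha\Gamma(\alpha)/t)^{1/(\alpha-1)}$.*

(a) *It has a speed in probability if and only if $\beta(r)\to0$ as $r\downarrow0$.*

(b) *It has an almost sure speed if and only if $\beta(r)\log\log(1/r)\to0$ as $r\downarrow0$.*

By comparison, (4) holds here only if $\int_0^1\beta(r)r^{-\alpha}dr<\infty$, which forces $\beta(r)=o(r^{\alpha-1})$. The proposition shows that the limit (1) holds far beyond (4), that the two notions of speed differ, and that $\psi$ alone does not decide whether there is a speed.

The paper is organized as follows. Section 2 constructs $Q$. In Section 3 we couple $N$ with $Q$ and prove Theorem 1.3. Theorem 1.2 is proved in Section 4, Theorem 1.1 in Section 5, and Proposition 1.4 in Section 6. The letters $c$ and $C$ denote positive constants that may change from line to line.

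## 2. A flow of concave maps

The maps $f_x$ are Laplace exponents of subordinators. Their compositions will play the part that continuous-state branching processes play in [3, 5], although we need only their monotonicity and concavity.

**Lemma 2.1.** *For $x\ne0$, the functions $f_x$ and $y_x$ are increasing and concave and vanish at $0+$. They satisfy $y_x(q)\le\min\{|x|,q\|x\|^2/2\}$ and $1/f_x(q)\le1/q+\|x\|^2$. The function $h$ is continuous and strictly increasing, $h(q)/q$ is nonincreasing, and $\psi$ is convex. For all $q,r>0$,*
$$1-\frac qr\le h(q)\int_q^r\frac{ds}{\psi(s)}\le\log\frac rq.\tag{10}$$

**Proof.** Let $\xi$ equal $x_i$ with probability $x_i$, and $0$ with probability $1-|x|$, so that $E[\xi]=\|x\|^2$. Let $\phi(u)=\int_0^1e^{-us}ds$. Then $f_x(q)=qE[\phi(q\xi)]$ and $y_x(q)=E[1-\phi(q\xi)]$. The function $\phi$ is decreasing and convex, with $1-\phi(u)\le u/2$ and $\phi(u)\ge1/(1+u)$. Together with (2) and Jensen's inequality, this gives the claims about $f_x$ and $y_x$. The claims about $h$ and $\psi$ follow by integration. Finally, $h(s)/h(q)$ lies between $1$ and $s/q$, which gives (10). $\square$

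We will often use the following consequence of (10): $r/q\to1$ if and only if $h(q)\int_q^rds/\psi(s)\to0$.

Put $\ell_x(q)=\log(q/f_x(q))$. This is increasing in $q$, and $y_x(q)\le\ell_x(q)\le q\|x\|^2$. Let $S(t)=\sum_{r\le t}\|x_r\|^2$, where the sum is over the points $(r,x_r)$ of $\pi$. Then $S$ is a subordinator with no drift.

For $0\le s\le t$ and $\delta>0$, define $\Phi^\delta_{s,t}(q)$ as follows. Start from $q$ at time $s$, apply $f_{x_r}$ at the finitely many times $r\in(s,t]$ with $\|x_r\|>\delta$, and follow $u'=-au^2/2$ in between. All the maps involved are positive, increasing and concave, so they do not expand distances on the logarithmic scale. Inserting one more point $(r,x)$ therefore changes $\log\Phi^\delta_{s,t}(q)$ by at most $q\|x\|^2$. Hence $\Phi^\delta_{s,t}(q)$ converges as $\delta\downarrow0$, locally uniformly in $t$, to a limit $\Phi_{s,t}(q)$.

The maps $\Phi_{s,t}$ are nondecreasing, and $\Phi_{s,u}=\Phi_{t,u}\circ\Phi_{s,t}$ for $s\le t\le u$. They satisfy
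$$|\log\Phi_{s,t}(q)-\log\Phi_{s,t}(r)|\le|\log q-\log r|\tag{11}$$
and, by Lemma 2.1,
$$\frac1q+\frac{at}2\le\frac1{\Phi_{0,t}(q)}\le\frac1q+\frac{at}2+S(t).\tag{12}$$
By dominated convergence, $U(t)=\Phi_{s,t}(q)$ solves
$$\log U(t)=\log q-\sum_{s<r\le t}\ell_{x_r}(U(r-))-\frac a2\int_s^tU(r)\,dr.\tag{13}$$

Define $Q(t)=\lim_{q\to\infty}\Phi_{0,t}(q)$ and $T(q)=\inf\{t:Q(t)\le q\}$. The process $Q$ is nonincreasing, and $Q(0+)=\infty$ by (12). If $Q(s)<\infty$, then $Q(t)=\Phi_{s,t}(Q(s))$ for all $t\ge s$. The strong Markov property of $Q$ is inherited from $\pi$.

**Lemma 2.2.** *Let $U(t)=\Phi_{0,t}(q)$. Then $U(t)\exp(\int_0^th(U(s))\,ds)$ is a martingale, and*
$$e^{-th(q)}\le\frac{E[U(t)]}q\le\frac1{1+th(q)}.\tag{14}$$
*If $F$ is finite, then $E[Q(t)]\le v(t)$, and the expected time that $Q$ spends in $[r,2r]$ is at most $2/h(r)$.*

**Proof.** The process $U$ is bounded by $q$ and has drift $-\psi(U)=-Uh(U)$. This gives the martingale. It also shows that $m(t)=E[U(t)]$ satisfies $-h(q)m\le m'\le-\psi(m)$, where the second inequality is Jensen's. The first inequality gives the lower bound in (14). The second gives $\int_{m(t)}^qds/\psi(s)\ge t$, which yields the upper bound by (10), and also $m(t)\le v(t)$. Finally, $E\int_0^\infty\psi(U(t))\,dt\le q$. Apply this after time $T(2r)$, and use $\psi\ge rh(r)$ on $[r,2r]$. $\square$

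## 3. Coupling of the coalescent with the flow

Our first lemma is deterministic. It adapts the monotonicity argument of [2, Lemma 10] to equations with jumps; see also Bansaye [1] on nonexpansive flows. For a function $R$ on an interval, write $\operatorname{osc}R=\sup_{s,t}|R(t)-R(s)|$.

**Lemma 3.1.** *Let $b$ be continuous and nondecreasing. Let $(r,x_r)$ be points of $(s,t]\times\Delta$ with distinct times and $\sum\|x_r\|^2<\infty$. Suppose $\log U_1$ and $\log U_2$ are càdlàg on $[s,t]$ and*
$$\log U_j(u)=\log q-\sum_{s<r\le u}\ell_{x_r}(U_j(r-))-\int_s^ub(U_j(r))\,dr+R_j(u)$$
*for $j=1,2$, where $R_1(s)=0$ and $R_2\equiv0$. Then $|\log(U_1/U_2)|\le\operatorname{osc}R_1$ on $[s,t]$.*

**Proof.** Let $d=\log(U_1/U_2)$, and suppose $d(u)>0$. Let $\sigma=\sup\{r\le u:d(r)\le0\}$. Since $d>0$ on $(\sigma,u]$ and the functions $\ell_x$ and $b$ are nondecreasing,
$$d(u)\le d(\sigma)+R_1(u)-R_1(\sigma).$$
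If $d(\sigma)\le0$, we are done. Otherwise $\sigma>s$ and $d(\sigma-)\le0$. Because the maps $f_x$ are increasing, we then have $d(\sigma)\le R_1(\sigma)-R_1(\sigma-)$, so $d(u)\le R_1(u)-R_1(\sigma-)$. The case $d(u)<0$ is symmetric. $\square$

The next lemma says that the noise due to the colors is controlled by $\|x\|^2$, even for events that remove almost all of the blocks.

**Lemma 3.2.** *Let $K$ be the number of blocks left after an event of type $x$ acts on $n\ge1$ blocks, and let $\rho=K/f_x(n)-1$. Then $0\le E[\rho]\le(e/2)\|x\|^2$ and $E[\rho^2]\le8\|x\|^2$.*

**Proof.** Write $f=f_x(n)$, and let $\xi$ and $\phi$ be as in the proof of Lemma 2.1. Since $0\le e^{-u}-(1-u)\le u^2/2$,
$$0\le E[K]-f=\sum_i\big(e^{-nx_i}-(1-x_i)^n\big)\le\frac n2\sum_ix_i^2e^{-(n-1)x_i}\le\frac{en}2E[\xi e^{-n\xi}].$$
The variables $\xi$ and $e^{-n\xi}$ are negatively correlated, and $e^{-u}\le\phi(u)$. So the right-hand side is at most $(e/2)\|x\|^2f$, which is the first claim.

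Given the colors of the other blocks, $K$ is a constant plus the indicator that block $j$ merges with no other block. Let $p$ be the unconditional probability of this event. The Efron–Stein inequality [6, Theorem 3.1] bounds $\operatorname{Var}(K)$ by the sum over $j$ of the expected conditional variances. Hence
$$\operatorname{Var}(K)\le n\min\{p,1-p\}\le\min\{E[K],n^2\|x\|^2\}\le\min\{3f,n^2\|x\|^2\}.$$
By Lemma 2.1, $1/f\le2/n$ if $n\|x\|^2\le1$, and $1/f\le2\|x\|^2$ otherwise. In both cases $\operatorname{Var}(\rho)\le6\|x\|^2$, and the second claim follows. $\square$

**Proof of Theorem 1.3.** Let $N_n$ count the blocks of the coalescent restricted to $\{1,\dots,n\}$. At each point of $\pi$, put $\rho_r=N_n(r)/f_{x_r}(N_n(r-))-1$. Then $N_n$ satisfies (13), with $s=0$ and $q=n$, up to the error
$$R(t)=\sum_{r\le t}\log(1+\rho_r)+R^0(t),\qquad R^0(t)=\sum_{r\le t}{}'\log\Big(1-\frac1{N_n(r-)}\Big)+\frac a2\int_0^tN_n(r)\,dr.$$
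Here $\sum'$ runs over the additional pairwise mergers.

When there are $j\ge2$ blocks, $R^0$ has drift $\frac{aj}2(1+(j-1)\log(1-1/j))\in[0,a/2]$ and variance rate $a\binom j2\log^2(1-1/j)\le a$. When $j=1$, these are $a/2$ and $0$. By Lemma 3.2, the drift and variance rate of $\sum_{r\le t}\rho_r$ are at most $C\Xi(\Delta)$, and $E[\sum_{r\le t}\rho_r^2]\le C\Xi(\Delta)t$. Also $|\log(1+\rho)-\rho|\le\rho^2$ for $|\rho|\le1/2$. The inequalities of Doob and Markov therefore give
$$P(\operatorname{osc}_{[0,t]}R>\varepsilon)\le C\Xi(\Delta)t/\varepsilon^2.$$

By Lemma 3.1, the bound (9) holds with $N_n(s)$ and $\Phi_{0,s}(n)$ in place of $N(s)$ and $Q(s)$. These increase to $N(s)$ and $Q(s)$ as $n\to\infty$, so (9) follows from Fatou's lemma.

Letting $t\downarrow0$ in (9) gives $N(t)/Q(t)\to1$ a.s. The statement about coming down from infinity follows because both processes are nonincreasing. Finally, $S(t)/t\to0$ a.s. for a subordinator with no drift [4, Chapter III], so (12) gives $tQ(t)\to2/a$. $\square$

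By Theorem 1.3, the processes $N$ and $Q$ have the same speeds. From now on we work with $Q$.

## 4. Convergence in probability

### 4.1. Identification of the speed

In this subsection we assume that a speed in probability exists. Then $P(Q(t)=\infty)\to0$ as $t\downarrow0$, so by monotonicity $Q$ is a.s. finite on $(0,\infty)$. It follows that $h$ is unbounded. Indeed, otherwise (14) would give $P(\Phi_{0,1}(q)\ge cq)\ge c$ for all $q$, and so $P(Q(1)=\infty)\ge c$.

The solution $w(t)$ of $E[Q(t)/(Q(t)+w(t))]=1/2$ is asymptotic to any speed. It is continuous and nonincreasing, because $Q$ is continuous in probability and nonincreasing. So let $w$ be any continuous nonincreasing speed in probability. Put $w(t)=\infty$ for $t\le0$, and let $\lambda(t)=h(w(t))$.

By (11), $|\log\Phi_{s,t}(w(s))-\log Q(t)|\le|\log(w(s)/Q(s))|$. Hence, as $t\downarrow0$,
$$\Phi_{s,t}(w(s))/w(t)\to1\quad\text{in probability, uniformly in }s\in(0,t].\tag{15}$$
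Since $\Phi_{s,t}(w(s))/w(s)\le1$, we may take expectations and use (14). This gives, with the same uniformity,
$$e^{-(t-s)\lambda(s)}-o(1)\le\frac{w(t)}{w(s)}\le\frac1{1+(t-s)\lambda(s)}+o(1).\tag{16}$$

We deduce that, along any sequence with $t\to0$ and $\delta\ge0$,
$$\delta\lambda(t)\to0\quad\text{implies}\quad w(t\pm\delta)/w(t)\to1.\tag{17}$$
For $t+\delta$, this is immediate from (16). For $t-\delta$, suppose that $w(t-\delta)\ge cw(t)$ along a subsequence, where $1<c\le2$. By continuity, there is a positive $s\in[t-\delta,t]$ with $w(s)=cw(t)$. Then $(t-s)\lambda(s)\le2\delta\lambda(t)\to0$, which contradicts (16).

The next lemma is a maximal inequality of Ottaviani type. For $\delta>0$, let
$$\sigma(\delta)=\inf\{s>0:Q(s)<w(s+\delta)\text{ or }Q(s)>w(s-\delta)\}.$$
This time is positive because $Q(0+)=\infty$.

**Lemma 4.1.** *For each $\eta>0$, we have $P(\sigma(\eta/\lambda(t))>t)\to1$ as $t\downarrow0$.*

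**Proof.** Put $\delta=\eta/\lambda(t)$, which tends to zero. Condition on the past at time $\sigma(\delta)=s\le t$. By right-continuity, either $Q(s)\le w(s+\delta)$, or else $s>\delta$ and $Q(s)\ge w(s-\delta)$.

In the first case, $Q(t)$ is stochastically smaller than $\Phi_{s+\delta,t+\delta}(w(s+\delta))$. By (15), this variable is asymptotic in probability to $w(t+\delta)$, uniformly in $s$. By (16), $w(t+\delta)/w(t)\le(1+\eta)^{-1}+o(1)$.

In the second case, $Q(t)$ is stochastically larger than $\Phi_{s-\delta,t-\delta}(w(s-\delta))$, which is likewise asymptotic to $w(t-\delta)$. Since $\lambda(t-\delta)\ge\lambda(t)$, (16) gives $w(t)/w(t-\delta)\le(1+\eta)^{-1}+o(1)$.

Therefore
$$P\big(|\log(Q(t)/w(t))|>\tfrac12\log(1+\eta)\big)\ge(1-o(1))P(\sigma(\delta)\le t),$$
and the left-hand side tends to zero. $\square$

**Proposition 4.2.** *The function $F$ is finite, and $w(t)/v(t)\to1$ as $t\downarrow0$.*

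**Proof.** For large $k$, choose $s_k$ with $\lambda(s_k)=2^k$, and let $I_k=[s_{k+1},s_k]$. By Lemma 4.1 and a diagonal argument, there are $\delta_k=o(2^{-k})$ such that $\sigma_k=\sigma(\delta_k)$ satisfies $P(\sigma_k>s_k)\to1$. In this proof, the $o(1)$ terms are deterministic and uniform on $I_k$. For $t\in I_k$, define
$$M(t)=\frac{Q(t)}{Q(s_{k+1})}\exp\Big(\int_{s_{k+1}}^th(Q(s))\,ds\Big),\qquad\zeta(t)=\log\frac{w(t)}{w(s_{k+1})}+\int_{s_{k+1}}^t\lambda(s)\,ds.$$

Suppose $t<\sigma_k$. By (17), $Q(s)/w(s)=1+o(1)$ for $s\in[s_{k+1},t]$. Moreover, $h(Q(s))$ lies between $\lambda(s+\delta_k)$ and $\lambda(s-\delta_k)$. The integrals of these two functions over $[s_{k+1},t]$ differ from that of $\lambda$ by at most $\delta_k\lambda(s_{k+1}-\delta_k)$, which is $o(1)$ by (17). Thus
$$|\log M(t)-\zeta(t)|\le o(1)\quad\text{for }t<\sigma_k.$$

By Lemma 2.2 and optional stopping, $E[M(t\wedge\sigma_k)\mid\sigma_k>s_{k+1}]=1$. Keeping only the event $\{\sigma_k>s_k\}$ gives $\zeta\le o(1)$ on $I_k$. Since $M$ has no upward jumps, it follows that $M(t\wedge\sigma_k)\le2$ on $\{\sigma_k>s_{k+1}\}$ for large $k$. The same identity now gives $1\le e^{\zeta(t)+o(1)}+o(1)$. Hence $\sup_{I_k}|\zeta|\to0$.

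Let $g$ solve $g'=-\psi(g)$ with $g(s_{k+1})=w(s_{k+1})$. Lemma 3.1, applied with no points, $b=h$ and $R_1=\zeta$, shows that $w/g\to1$ uniformly on $I_k$. By (10),
$$\int_{w(t)}^{w(s_{k+1})}\frac{dr}{\psi(r)}=t-s_{k+1}+o(2^{-k}),\qquad t\in I_k.$$
Add to this the corresponding identities for the intervals $I_j$ with $j>k$. We find that $F$ is finite and $F(w(t))=t+o(1/\lambda(t))$. By (10) again, $w(t)/v(t)\to1$. $\square$

### 4.2. The criterion

We now assume only that $F$ is finite. Then $Q$ is finite by Lemma 2.2. Let $Z(t)=F(Q(t))$, so that $Z(0+)=0$. For $\mu>0$, let
$$G_\mu(r)=\int_\Delta\min\{1,\mu D_x(r)\}^2\,\nu(dx),$$
so that $\kappa(q)=\int_q^\infty G_{h(q)}(r)\,dr/\psi(r)$. By (10),
$$y_x(r)\le h(r)D_x(r)\le\frac{y_x(r)}{1-y_x(r)}.\tag{18}$$

**Lemma 4.3.** *If $r\le r'\le2r$, then $G_\mu(r)/4\le G_\mu(r')\le16G_\mu(r)$. Also,*
$$E\int_0^{T(q)}G_{h(q)}(Q(s))\,ds\le C\kappa(q).\tag{19}$$

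**Proof.** Put $u=r'/r$. Since $f_x(r')\le uf_x(r)$ and $\psi(us)\le u^2\psi(s)$,
$$D_x(r')\ge\int_{uf_x(r)}^{ur}\frac{ds}{\psi(s)}\ge\frac{D_x(r)}2.$$
If $y_x(r)\ge1/4$, then (10) and (18) give $D_x(r')\le D_x(r)+(\log2)/h(r)\le4D_x(r)$. If $y_x(r)<1/4$, then $y_x(r')\le2y_x(r)<1/2$, and (18) gives $D_x(r')\le4y_x(r)/h(r)\le4D_x(r)$. This proves the first claim.

For (19), split $[q,\infty)$ into intervals $[r,2r]$ with $r=2^jq$. The expected time that $Q$ spends in such an interval is at most $2/h(r)$, which is at most $4\int_r^{2r}ds/\psi(s)$ by (10). Now use the first claim. $\square$

**Proof of Theorem 1.2.** By Proposition 4.2, it remains to show that, when $F$ is finite, $v$ is a speed in probability if and only if $\kappa(q)\to0$.

Fix $q$, and write $\lambda=h(q)$, $T=T(q)$ and $D'_x=\min\{D_x,1/\lambda\}$. By (13) and (3),
$$Z(t)-t=\sum_{s\le t}D_{x_s}(Q(s-))-\int_0^t\int_\Delta\frac{y_x(Q(s))}{h(Q(s))}\,\nu(dx)\,ds.$$
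Let $Y(t)$ be $\lambda$ times the right-hand side, with $D'$ in place of $D$. Then $Y(t)=\lambda(Z(t)-t)$ until the first jump of $Z$ larger than $1/\lambda$. The process $Y$ has variance rate $G_\lambda(Q)$ and drift $A(Q)$, where
$$A(r)=\lambda\int_\Delta\Big(D_x'(r)-\frac{y_x(r)}{h(r)}\Big)\nu(dx).$$
For $r\ge q$, the integrand is nonnegative by (18).

*Sufficiency.* Suppose $\kappa\to0$. Fix $r\ge q$ and $x$, and drop them from the notation. By (18), considering $y\le1/2$ and $y>1/2$ separately, we have $D'-y/h(r)\le2yD'$. We claim that
$$\lambda yD'\le2(\lambda D')^2+2\lambda\int_\lambda^{h(r)}\min\{1,\mu D\}^2\,\frac{d\mu}{\mu^2}.$$
Indeed, let $\mu_0=y/D$, which is at most $h(r)$. If $\mu_0\le2\lambda$, then $y\le2\lambda D'$ and the first term suffices. Otherwise, the integral over $[\mu_0/2,\mu_0]$ equals $yD/2$ and the second term suffices. Integrating the claim and using (19), we get
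$$E\int_0^TA(Q(s))\,ds\le C\kappa(q)+C\lambda\int_\lambda^\infty\kappa(h^{-1}(\mu))\,\frac{d\mu}{\mu^2}\le C\sup_{r\ge q}\kappa(r).$$

By (19), the martingale part of $Y$ has variance at most $C\kappa(q)$ at time $T$. The expected number of jumps of $Z$ larger than $1/\lambda$ up to time $T$ obeys the same bound. Therefore, as $q\to\infty$,
$$\lambda\sup_{s\le T}|Z(s)-s|\to0\quad\text{in probability}.$$
Take $q=v(t)/2$. By (10), $Z(T)\ge F(q)\ge t+1/(2\lambda)$, so $P(T>t)\to1$. Hence $h(v(t))|F(Q(t))-t|\to0$ in probability, and (10) gives $Q(t)/v(t)\to1$ in probability.

*Necessity.* Suppose $v$ is a speed in probability, and fix $\eta\in(0,1/4)$. Let $\sigma=\inf\{s:|Z(s)-s|>\eta/\lambda\}$. This is the time $\sigma(\eta/\lambda)$ of Section 4.1 for $w=v$. Lemma 4.1 gives $P(\sigma>F(q/2))\to1$ as $q\to\infty$. Both $F(q/2)-F(q)$ and $F(q)-F(2q)$ are at least $1/(2\lambda)$, so
$$P(F(2q)<T<\sigma)\to1.\tag{20}$$

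Let $\tau=\sigma\wedge T$. Before time $\sigma$, the jumps of $Z$ are at most $2\eta/\lambda$, so $|Y|\le\eta$. Also $Y(\sigma)\le1+\eta$. Before time $\tau$, the drift of $e^Y$ is
$$e^Y\Big(A(Q)+\int_\Delta\big(e^{\lambda D'_x(Q)}-1-\lambda D_x'(Q)\big)\nu(dx)\Big)\ge\frac{e^{-\eta}}2G_\lambda(Q).$$
Apply optional stopping to the bounded process $e^{Y(\cdot\wedge\tau)}$ from a positive starting time, and let that time decrease to zero. With (20), this gives
$$\frac{e^{-\eta}}2E\int_0^\tau G_\lambda(Q(s))\,ds\le E[e^{Y(\tau)}]-1\le e^\eta-1+o(1).$$

For large $q$ and every $s\le F(2q)$, the event $\{\tau>s,\ 1/2\le Q(s)/v(s)\le2\}$ has probability at least $1/2$. By Lemma 4.3,
$$E\int_0^\tau G_\lambda(Q(s))\,ds\ge c\int_0^{F(2q)}G_\lambda(v(s))\,ds=c\int_{2q}^\infty G_\lambda(r)\,\frac{dr}{\psi(r)}\ge c'\kappa(q).$$
The last step holds because the integral over $[q,2q]$ is at most a constant times the integral over $[2q,4q]$. Thus $\limsup_{q\to\infty}\kappa(q)\le C\eta$, and we let $\eta\downarrow0$. $\square$

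## 5. Number of blocks

In this section we prove Theorem 1.1. By Proposition 4.2, we may assume that $F$ is finite, and we must show that $Q(t)/v(t)\to1$ a.s. if and only if (6) holds. If $\nu=0$, then $Q=v$, so assume $\nu\neq0$.

Let $t_k=F(q_k)$. Because $h(q)/q$ is nonincreasing, $q_{k+1}\ge2q_k$. Hence $t_k-t_{k+1}\ge2^{-k-1}$ by (10). To each point $(s,x_s)$ of $\pi$ with $t_{k+1}<s\le t_k$, attach the mark $y=y_{x_s}(v(s))$. These marks form a Poisson process with intensity $m_k$. For $t\in[t_{k+1},t_k]$, define
$$W_k(t)=\sum_{t_{k+1}<s\le t}y_{x_s}(v(s))-\int_{t_{k+1}}^t\int_\Delta y_x(v(s))\,\nu(dx)\,ds.$$
Define $L_k$ in the same way, but with $\ell_{x_s}(v(s))$ in the sum and the integral unchanged. Write $\operatorname{osc}^+W=\sup_{s\le t}(W(t)-W(s))$. The iteration in part (b) below is that of Hoffmann-Jørgensen [9].

**Lemma 5.1.** *Let $0<\varepsilon\le1/2$ and $\theta=\theta_k(\varepsilon)$.*

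(a) *If $e^\theta\ge1+1/\varepsilon$, then $P(\operatorname{osc}L_k>6\varepsilon)\le7e^{-\theta}$.*

(b) *Let $p=P(\operatorname{osc}^+W_k>\varepsilon/32)$. If $p\le\varepsilon/64$, then $e^{-\theta}\le6p$.*

**Proof.** (a) Let $X$ be the compensated sum of the variables $z=\min\{1,y/\varepsilon\}$, and let $H(u)=\int(e^{uz}-1-uz)\,m_k(dy)$. Then $H'(\theta)=1$ by (5), so $H(-\theta)\le H(\theta)\le\theta$. The exponential martingales give
$$P(\sup|X|>2)\le2e^{-\theta}.$$
Since $e^{\theta z^2}-1\le z(e^{\theta z}-1)$, we have $E[\exp(\theta\sum z^2)]\le e$, so $P(\sum z^2>1)\le e^{1-\theta}$. Also, by (5),
$$m_k((\varepsilon,1))\le(e^\theta-1)^{-1}\le\min\{\varepsilon,2e^{-\theta}\}.$$

So, with probability at least $1-7e^{-\theta}$, all marks are at most $\varepsilon$, $\sup|X|\le2$, and $\sum y^2\le\varepsilon^2$. On this event, $L_k-\varepsilon X$ is the sum of the terms $-\log(1-y)-y\in[0,y^2]$, minus the compensator of the sum of the $(y-\varepsilon)^+$. This compensator is at most $m_k((\varepsilon,1))\le\varepsilon$. Hence $\operatorname{osc}L_k\le4\varepsilon+\varepsilon^2+\varepsilon\le6\varepsilon$.

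(b) Call a mark *large* if it exceeds $\varepsilon/16$, and let $m$ be the $m_k$-mass of the large marks. A large mark forces $\operatorname{osc}^+W_k>\varepsilon/32$. So $1-e^{-m}\le p$, and therefore $m\le2p\le\varepsilon/32$. If the large marks contribute at least $1/2$ to the integral in (5), then $me^\theta\ge1/2$, and so $e^{-\theta}\le4p$.

Suppose they contribute less. Let $X_0$ be the compensated sum of $y/\varepsilon$ over the remaining marks. Each increment of $\varepsilon X_0$ exceeds that of $W_k$ by at most $m$, so $P(\operatorname{osc}^+X_0>1/16)\le p$. The jumps of $X_0$ are at most $1/16$. Applying the strong Markov property at successive rises of more than $1/16$, we get $P(X_0(t_k)>j/8)\le p^j$ for all integers $j\ge0$. Therefore $H_0(u)=\log E[e^{uX_0(t_k)}]$ satisfies, for $u>0$,
$$H_0(u)\le\log\sum_{j\ge0}e^{(j+1)u/8}p^j\le\frac u8+\log2\qquad\text{if }pe^{u/8}\le\frac12.$$
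On the other hand, $H_0$ is convex and nonnegative, and $H_0'(\theta)\ge1/2$. For $u=2\theta+8$, this gives $H_0(u)\ge\theta/2+4>u/8+\log2$. Hence $pe^{\theta/4+1}>1/2$, which implies $e^{-\theta}\le6p$. $\square$

**Proof of Theorem 1.1.** *Sufficiency.* Assume (6), and fix $\varepsilon\in(0,1/20)$. The times $T_k=T(q_k)$ are positive and decrease to zero. We claim that almost surely, for all large $k$,
$$\big|(Z(t)-t)-(Z(T_{k+1})-T_{k+1})\big|\le48\varepsilon2^{-k}\qquad\text{for }T_{k+1}\le t\le T_k.\tag{21}$$

If $Q(T_{k+1})\le q_k$, then $T_k=T_{k+1}$ and there is nothing to prove. Otherwise, $s_0=Z(T_{k+1})$ lies in $[t_{k+1},t_k)$. For $0\le u\le t_{k-1}-s_0$, we compare $Q(T_{k+1}+u)$ with $g(u)=v(s_0+u)$.

Since $(\log g)'=-h(g)$, the function $g$ satisfies (13), for the points of $\pi$ after time $T_{k+1}$, up to an error $R$. Given the past at time $T_{k+1}$, the increments of $R$ are distributed as those of $L_k$ on $[s_0,t_k]$, followed by those of $L_{k-1}$. By Lemma 5.1(a), for large $k$,
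$$P(\operatorname{osc}R>12\varepsilon)\le7\big(e^{-\theta_k(\varepsilon)}+e^{-\theta_{k-1}(\varepsilon)}\big).$$
By the Borel–Cantelli lemma and Lemma 3.1, almost surely for all large $k$,
$$|\log(Q(T_{k+1}+u)/g(u))|\le12\varepsilon<\log2$$
throughout this range of $u$. The function $g$ ends at $q_{k-1}\le q_k/2$, so $T_k-T_{k+1}$ belongs to the range. Both functions stay above $q_{k-1}/2$, where $h\ge2^{k-2}$. Hence $|Z(T_{k+1}+u)-s_0-u|\le48\varepsilon2^{-k}$, which is (21).

Since $Z(0+)=0$, summing (21) gives $|Z(t)-t|\le96\varepsilon2^{-k}$ for $t\le T_k$. For $t\in[T_{k+1},T_k)$, we have $h(Q(t))\le2^{k+1}$. Thus
$$\limsup_{t\downarrow0}h(Q(t))\,|F(Q(t))-t|\le192\varepsilon\quad\text{a.s.}$$
Letting $\varepsilon\downarrow0$ and using (10), we get $Q(t)/v(t)\to1$ a.s.

*Necessity.* Assume $Q(t)/v(t)\to1$ a.s. Fix $\eta\in(0,1/512]$, and let $\delta=\delta_k=\eta2^{-k}$. By (10), $h(v(s))|Z(s)-s|\to0$ a.s. Since $h(v(s))\ge2^k$ for $s\le t_k$, almost surely for all large $k$,
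$$v(s+\delta)\le Q(s)\le v(s-\delta)\qquad\text{for }\delta<s\le t_k.\tag{22}$$

Define $\widetilde W_k$ like $W_k$, after moving each point $(s,x)$ of $\pi$ to $(s+\delta,x)$. It has the same law as $W_k$. Since $t_{k+1}-2\delta\ge t_{k+2}$, it depends only on the points of $\pi$ with times in $(t_{k+2},t_k]$. So the $\widetilde W_k$ with $k$ even are independent, as are those with $k$ odd.

Let $t_{k+1}\le s\le t\le t_k$. By (22), (13) and the inequality $\ell_x\ge y_x$,
$$\begin{aligned}\log\frac{v(s-2\delta)}{v(t)}\ge\log\frac{Q(s-\delta)}{Q(t-\delta)}&\ge\sum_{s<r+\delta\le t}y_{x_r}(v(r+\delta))+\frac a2\int_s^tv(r)\,dr\\&=\widetilde W_k(t)-\widetilde W_k(s)+\log\frac{v(s)}{v(t)}.\end{aligned}$$
Therefore
$$\widetilde W_k(t)-\widetilde W_k(s)\le\int_{s-2\delta}^sh(v(r))\,dr\le2\delta\cdot2^{k+2}=8\eta.$$
So $\operatorname{osc}^+\widetilde W_k\le8\eta$ for all large $k$, almost surely. The second Borel–Cantelli lemma, applied to even and odd $k$ separately, gives $\sum_kP(\operatorname{osc}^+W_k>8\eta)<\infty$. By Lemma 5.1(b), the series in (6) converges for $\varepsilon=256\eta$. This covers all $\varepsilon\le1/2$, and hence all $\varepsilon>0$. $\square$

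## 6. Beta coalescents with simultaneous mergers

**Proof of Proposition 1.4.** Put $\gamma=\alpha-1$ and $\chi=1-\phi$, with $\phi$ as in the proof of Lemma 2.1. Let $b(r)=r\lfloor\beta(r)/r\rfloor$, which lies in $[\beta(r)/2,\beta(r)]$. For the point $x$ that corresponds to $r$,
$$y_x(q)=b(r)\chi(qr),\qquad y_x(q)\,\nu(dx)=\chi(qr)\,r^{-1}\Lambda(dr).$$
So $h$ does not depend on $\beta$, and $h(q)\sim q^\gamma/(\alpha\gamma\Gamma(\alpha))$. This gives the asymptotics of $v$. The coalescent comes down from infinity by Lemma 2.2 and Theorem 1.3. Moreover, $q_k$ is of order $2^{k/\gamma}$, $t_k-t_{k+1}$ is of order $2^{-k}$, and $\int y\,m_k(dy)=\log(q_{k+1}/q_k)$ is bounded.

Let $\beta_k=\beta(1/q_k)$. For large $k$, the points with $r\in[1/q_k,2/q_k]$ have marks $y\ge c\beta_k$, and they contribute at least $c$ to $\int y\,m_k(dy)$. Hence, for $\varepsilon\le1$ and $z=\min\{1,y/\varepsilon\}$,
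$$\int z^2\,m_k(dy)\ge c\min\{1,\beta_k/\varepsilon\}.\tag{23}$$

(a) By (18) and (23) with $\varepsilon=1$, we have $\kappa(q_k)\ge\frac14\int y^2m_k(dy)\ge c\beta_k$. So a speed in probability requires $\beta(0+)=0$.

Conversely, suppose $\beta(0+)=0$. Then $\int y_x(s)^2\nu(dx)=o(h(s))$ as $s\to\infty$. The points with $b(r)>1/2$ have finite $\nu$-mass, and all other points satisfy $D_x(s)\le2y_x(s)/h(s)$ by (18). Thus
$$\kappa(q)\le CF(q)+o(1)\,h(q)^2\int_q^\infty\frac{ds}{s\,h(s)^2}\to0,$$
and Theorem 1.2 applies.

(b) By (5), $\theta_k(\varepsilon)\int z^2m_k(dy)\le1$. So (23) gives $\theta_k(\varepsilon)\le C\max\{1,\varepsilon/\beta_k\}$. If (6) holds, then $\sum_k\exp(-C\varepsilon/\beta_k)<\infty$. The terms of this series are nonincreasing, so they are $o(1/k)$, and $\limsup_k\beta_k\log k\le C\varepsilon$. As $\varepsilon$ is arbitrary, $\beta(r)\log\log(1/r)\to0$.

Conversely, suppose $\beta(r)\log\log(1/r)\to0$. Fix $\varepsilon$, and evaluate the integral in (5) at $\theta=2\log k$. For $r\le q_k^{-1/2}$, we have $y=o(1/\log k)$, so these points contribute $o(1)\int y\,m_k(dy)=o(1)$. The remaining points contribute at most
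$$\frac{k^2}\varepsilon(t_k-t_{k+1})\int_{q_k^{-1/2}}^1r^{-1}\Lambda(dr)=O(k^22^{-k/2}).$$
Hence $\theta_k(\varepsilon)\ge2\log k$ for large $k$. So (6) holds, and Theorem 1.1 applies. $\square$
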